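\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Nk}{\mathcal{N}_k}
\newcommand{\Dk}{\widehat\Delta_k}
\newcommand{\Dc}{\Delta|_{C^\infty_c(M)}}

\begin{document}

\title{An elementary proof of the Boscain--Prandi theorem on conic and anticonic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boscain and Prandi proved that the Laplace--Beltrami operator of the metric
$dx^2+|x|^{-2\alpha}d\theta^2$ on $(\R\setminus\{0\})\times\T$ is essentially
self-adjoint exactly when $\alpha\notin(-3,1)$, and they determined which Fourier
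components fail to be so for $\alpha\in(-3,1)$. We give a short, self-contained proof of
this theorem, with no Sturm--Liouville theory and no explicit solutions. In a logarithmic
variable the weight no longer depends on $\alpha$, and both directions follow from
$2ab\le a^2+b^2$. The same argument gives Markov uniqueness for $\alpha\notin(-1,1)$.
We also recover, by means of test functions, their classification of recurrence and
stochastic completeness at the singularity and at infinity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/2\pi\Z$ and $\alpha\in\R$, and equip $M=(\R\setminus\{0\})\times\T$ with the
metric $dx^2+|x|^{-2\alpha}d\theta^2$. Its volume and its Laplace--Beltrami operator are
\[
  d\omega=|x|^{-\alpha}dx\,d\theta,\qquad
  \Delta=\partial_x^2-\frac{\alpha}{x}\,\partial_x+|x|^{2\alpha}\partial_\theta^2 .
\]
The family includes a flat cone ($\alpha=-1$), a flat cylinder ($\alpha=0$) and the
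Grushin cylinder ($\alpha=1$). The singular set $\mathcal Z=\{x=0\}$ is always at finite
distance, so $M$ is never complete.

\subsection{The problem}

In \cite{BP}, Boscain and Prandi studied the effect of $\mathcal Z$ on the Schr\"odinger
and heat equations. This leads to two questions.
\begin{enumerate}
\item[(Q1)] Does $\Dc$ have only one self-adjoint extension in $L^2(M,d\omega)$? If it
does, the two halves of $M$ evolve independently and nothing crosses $\mathcal Z$.
\item[(Q2)] Does it have only one Markovian extension, and is heat lost at $\mathcal Z$
or at infinity?
\end{enumerate}
Our purpose is to give a simpler proof of their main theorem, which answers (Q1). We
also give a short proof of their answer to (Q2). Their list of boundary conditions for the
zeroth Fourier component \cite[Theorem~1.8]{BP} is a separate result, which we neither use
nor reprove. Statements of \cite{BP} are numbered as in the arXiv version.

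\subsection{Self-adjoint extensions}

The Fourier components of $\Delta$ in the variable $\theta$ are the operators
\[
  \Dk=\partial_x^2-\frac{\alpha}{x}\,\partial_x-k^2|x|^{2\alpha},\qquad k\in\Z,
\]
with domain $C^\infty_c(\R\setminus\{0\})$ in $L^2(\R\setminus\{0\},|x|^{-\alpha}dx)$.
The following holds for real and for complex scalars.

\begin{thm}[{\cite[Theorem~1.6]{BP}}]\label{thm:sa}
Let $\alpha\in\R$.
\begin{enumerate}
\item[(i)] For $\alpha\le-3$ and for $\alpha\ge1$, the operator $\Dc$ and all the $\Dk$
are essentially self-adjoint.
\item[(ii)] For $-3<\alpha\le-1$, the operator $\Dk$ is essentially self-adjoint if and
only if $k\ne0$.
\item[(iii)] For $-1<\alpha<1$, no $\Dk$ is essentially self-adjoint.
\end{enumerate}
In cases \textup{(ii)} and \textup{(iii)}, $\Dc$ is not essentially self-adjoint.
\end{thm}

The case $\alpha=1$ is due to Boscain and Laurent \cite{BL}. The proofs of the full
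statement that we know rest on Weyl's limit point--limit circle theory. In \cite{BP}, the
equation $\Dk u=0$ is solved explicitly in four cases and the endpoints are classified in
each. The deficiency indices are then taken from two-interval Sturm--Liouville theory
\cite[Theorem~13.3.1]{Z} and summed over $k$. Gallone, Michelangeli and Pozzoli
\cite{GMP1,GMP2} pass to Schr\"odinger operators with an inverse-square potential and apply
Weyl's analysis to these. The method of Agmon estimates \cite{NN,PRS} covers far more
general manifolds, but gives only sufficient conditions.

We keep the Fourier decomposition of \cite{BL,BP}, and replace both Weyl's theory and the
explicit solutions by one calculus lemma. A change of variables reduces the problem, for
all $\alpha$ and $k$ at once, to deciding whether there is $f\ne0$ such that
\begin{equation}\label{eq:model}
  f''=Qf\quad\text{on }\R,\qquad \int_\R f(t)^2e^{-2t}\,dt<\infty ,
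\end{equation}
for an explicit positive function $Q$. The identities
\begin{equation}\label{eq:id}
  (ff')'=f'^2+Qf^2,\qquad (f^2+f'^2)'=2(1+Q)ff'
\end{equation}
show that there is none if $Q\ge1$ for $t\ge0$, and that there is one if $Q$ tends to a
limit smaller than~$1$. The borderline values $\alpha=-3,-1,1$ need no separate treatment.
No part of Weyl's theory is reproved along the way: there are no non-real spectral
parameters, no boundary forms and no descriptions of operator domains.

The ingredients are classical, and we claim only the way they are put together. The
substitution is the one associated with Emden, Fowler and Langer \cite{L}. The threshold
$Q=1$ is the familiar threshold $3/(4x^2)$ of \cite[Theorem~X.10]{RS}, written in the new
variable. The monotone solution built in Lemma~\ref{lem:ode}(c) goes back to A.~Kneser
(see \cite[Chapter~XI, \S6]{H}). The use of monotone solutions at a real spectral parameter
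to decide uniqueness questions is standard for one-dimensional diffusions \cite{F,E}.

\subsection{Markovian extensions}

We use the definitions of \cite{BP}, with real scalars. For $U\subset M$ open, let
\[
  \E_U(u,v)=\int_U\big(\partial_xu\,\partial_xv
     +|x|^{2\alpha}\partial_\theta u\,\partial_\theta v\big)\,d\omega .
\]
Let $H^1(U)$ be the space of $u\in L^2(U,d\omega)$ with $\E_U(u,u)<\infty$, and let
$H^1_0(M)$ be the closure of $C^\infty_c(M)$ in $H^1(M)$. A non-positive self-adjoint
extension $A$ of $\Dc$ is \emph{Markovian} if $0\le u\le1$ implies $0\le e^{\tau A}u\le1$
for all $\tau>0$. If there is only one such extension, $\Dc$ is \emph{Markov unique}.
Three Markovian extensions are obtained by choosing a domain for the form $\E_M$. The
\emph{Friedrichs extension} $\Delta_F$ corresponds to $H^1_0(M)$, and the \emph{Neumann
extension} $\Delta_N$ to $H^1(M)$. For $|\alpha|<1$, the \emph{bridging extension}
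$\Delta_B$ corresponds to $\{u\in H^1(M): u(0^+,\cdot)=u(0^-,\cdot)\}$.

To separate the singularity from infinity, let $U$ be $M_0=\{0<|x|<1\}$ or
$M_\infty=\{|x|>1\}$, and impose Neumann conditions on $\{|x|=1\}$. This gives the
\emph{Neumann restriction} of $A$, that is, the form $\E_U$ on the restrictions to $U$ of
the functions in the form domain of $A$. On $M_0$ we use it only for the three extensions
above. We call $A$ \emph{recurrent} or \emph{stochastically complete at $0$} (resp.\
\emph{at $\infty$}) if its Neumann restriction to $M_0$ (resp.\ $M_\infty$) has that
property; see Section~\ref{sec:prelim}. \emph{Explosive} means not stochastically complete.

\begin{thm}[{\cite[Theorem~1.13 and Proposition~3.15]{BP}}]\label{thm:markov}
Let $\alpha\in\R$.
\begin{enumerate}
\item[(i)] Markov uniqueness of $\Dc$ holds for $|\alpha|\ge1$ and fails for $|\alpha|<1$.
\item[(ii)] At $0$, the extension $\Delta_F$ is recurrent for $\alpha\le-1$ and explosive
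for $\alpha>-1$. For $|\alpha|<1$, both $\Delta_N$ and $\Delta_B$ are recurrent at $0$.
\item[(iii)] At $\infty$, every Markovian extension is stochastically complete, and it is
recurrent if and only if $\alpha\ge-1$.
\end{enumerate}
\end{thm}

\begin{rmk}
For $\alpha<-1$, Theorem~1.13(i) of \cite{BP} lists stochastic completeness at $0$ and
recurrence at $\infty$. The two properties are interchanged there. The correct statement
is the one in Proposition~3.15 of the same paper, and it is the one we prove.
\end{rmk}

The proof in \cite{BP} uses the classification of the extensions of $\widehat\Delta_0$,
the maximality of $\Delta_N$ among Markovian extensions, and equilibrium potentials. None
of these is needed here. Boscain and Neel \cite{BN} gave a probabilistic approach, based
on the boundary behavior of Bessel processes.

\subsection{Structure of the paper}

Section~\ref{sec:sa} contains the whole proof of Theorem~\ref{thm:sa}.
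Section~\ref{sec:forms} proves Theorem~\ref{thm:markov}.

\section{Self-adjoint extensions}\label{sec:sa}

\subsection{Preliminaries}

We need one standard fact from operator theory (cf.\ \cite[Theorem~X.26]{RS}), and we
include its proof.

\begin{lem}\label{lem:crit}
A densely defined, symmetric, non-positive operator $A$ on a real or complex Hilbert space
is essentially self-adjoint if and only if $\ker(1-A^*)=\{0\}$.
\end{lem}

\begin{proof}
Since $\|(1-\bar A)v\|\ge\|v\|$, the operator $1-\bar A$ is injective and its range is
closed, hence equal to $\ker(1-A^*)^\perp$. If $\bar A=A^*$, the kernel is therefore
trivial. Conversely, if the kernel is trivial then $1-\bar A$ is onto. So for each
$u\in D(A^*)$ there is $v\in D(\bar A)$ with $(1-A^*)(u-v)=0$, and $u=v$.
\end{proof}

\subsection{Fourier decomposition and a logarithmic variable}

Let $\Nk$ be the space of smooth real solutions of $\Dk u=u$ on $(0,\infty)$ that belong
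to $L^2((0,\infty),x^{-\alpha}dx)$.

\begin{prop}\label{prop:fourier}
The operator $\Dk$ is essentially self-adjoint if and only if $\Nk=\{0\}$. The operator
$\Dc$ is essentially self-adjoint if and only if $\Nk=\{0\}$ for every $k$.
\end{prop}

\begin{proof}
Integration by parts shows that these operators are symmetric and non-positive. By
Lemma~\ref{lem:crit}, we must decide whether $\Dk u=u$, resp.\ $\Delta w=w$, has a non-zero
square-integrable solution in the sense of distributions.

Distributional solutions of the ordinary differential equation $\Dk u=u$ are smooth. The
equation is real and invariant under $x\mapsto-x$. So its square-integrable solutions are
those $u$ for which the real and imaginary parts of $u(\pm x)$, $x>0$, lie in $\Nk$.

If $w\in L^2(M,d\omega)$ solves $\Delta w=w$, testing against $\varphi(x)e^{-ik\theta}$
shows that its $k$-th Fourier coefficient is a square-integrable solution of $\Dk u=u$.
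Conversely, if $u\in\Nk$, then $w=u(x)\cos k\theta$, extended by zero to $x<0$, is a
square-integrable solution of $\Delta w=w$ on $M$.
\end{proof}

For $x>0$ we now set
\[
  \nu=\frac{1+\alpha}{2},\qquad x=e^{-t},\qquad u(x)=x^\nu f(t).
\]
Then
\[
  x^2\Dk=(x\partial_x-\nu)^2-\nu^2-k^2x^{4\nu},\qquad
  (x\partial_x-\nu)u=-x^\nu f',\qquad
  \int_0^\infty u^2x^{-\alpha}dx=\int_\R f^2e^{-2t}dt .
\]
Hence $u\in\Nk$ if and only if $f$ is a real solution of \eqref{eq:model} with
\begin{equation}\label{eq:Q}
  Q(t)=\nu^2+k^2e^{-4\nu t}+e^{-2t}.
\end{equation}
The singular set corresponds to $t=+\infty$.

\begin{lem}\label{lem:ode}
Let $Q$ be continuous on $\R$, with $Q(t)\ge e^{-2t}$, and consider real solutions of
\eqref{eq:model}.
\begin{enumerate}
\item[(a)] A non-zero solution satisfies $ff'>0$ on $\R$, and is unbounded on $[0,\infty)$.
\item[(b)] If $Q\ge1$ on $[0,\infty)$, there is no non-zero solution.
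\item[(c)] If $\limsup_{t\to+\infty}Q(t)<1$, there is a non-zero solution.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f\ne0$ satisfy $f''=Qf$, and put $P=ff'=\frac12(f^2)'$. Since $f$ and $f'$ have no
common zero, \eqref{eq:id} shows that $P$ is strictly increasing.

(a) If $P(t_0)\le0$, then $P<0$ on $(-\infty,t_0)$. So $f^2$ is positive and decreasing
there, and the integral in \eqref{eq:model} diverges at $-\infty$. Thus $P>0$ everywhere,
and $f(t)^2\ge2P(0)t$ for $t\ge0$.

(b) For $t\ge0$ we have $P'\ge f'^2+f^2\ge2P$. Hence $P(t)\ge P(0)e^{2t}$, and integration
gives $f(t)^2\ge P(0)(e^{2t}-1)$. For a non-zero solution of \eqref{eq:model} we would have
$P(0)>0$ by (a), and the integral would diverge at $+\infty$.

(c) Let $f_n$ solve $f_n''=Qf_n$ with $f_n(-n)=0$, normalized by
$f_n(0)^2+f_n'(0)^2=1$. By monotonicity, $f_nf_n'\ge0$ on $[-n,\infty)$. Along a
subsequence the Cauchy data at $0$ converge. By linearity, $(f_n,f_n')$ then converges
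pointwise to $(f,f')$, where $f\ne0$, $f''=Qf$ and $P=ff'\ge0$ on $\R$. Since
$Q\ge e^{-2t}$,
\[
  \int_{-\infty}^0f^2e^{-2t}\,dt\le\int_{-\infty}^0P'\,dt\le P(0).
\]
At the other end, choose $\varepsilon>0$ such that $Q\le1-\varepsilon$ for large $t$. For
such $t$, \eqref{eq:id} gives
\[
  (f^2+f'^2)'=2(1+Q)ff'\le(2-\varepsilon)(f^2+f'^2).
\]
So $f^2e^{-2t}=O(e^{-\varepsilon t})$ as $t\to+\infty$, and $f$ solves \eqref{eq:model}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sa}}

We apply Lemma~\ref{lem:ode} to the function \eqref{eq:Q}.
\begin{enumerate}
\item[(i)] Here $|\nu|\ge1$. Thus $Q\ge1$, and $\Nk=\{0\}$ for every $k$.
\item[(ii)] Here $-1<\nu\le0$. If $k\ne0$, then $Q\ge k^2\ge1$ on $[0,\infty)$, so
$\Nk=\{0\}$. If $k=0$, then $Q\to\nu^2<1$ as $t\to+\infty$, so $\mathcal N_0\ne\{0\}$.
\item[(iii)] Here $0<\nu<1$. Thus $Q\to\nu^2<1$, and $\Nk\ne\{0\}$ for every $k$.
\end{enumerate}
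The theorem now follows from Proposition~\ref{prop:fourier}. \qed

\begin{rmk}
By Lemma~\ref{lem:ode}(a), a non-zero element of $\Nk$ has no zeros, so $\dim\Nk\le1$.
Counting both halves of $M$, the kernel of $1-(\Dc)^*$ has dimension $0$, $2$ and $\infty$
in cases (i), (ii) and (iii). These are the deficiency indices recorded in
\cite[Theorem~1.1]{GMP2}.
\end{rmk}

\section{Bilinear forms}\label{sec:forms}

\subsection{Preliminaries}\label{sec:prelim}

We use the following general characterizations, valid for any Dirichlet form $\E$
\cite[Theorems~1.6.3 and~1.6.6]{FOT}.
\begin{enumerate}
\item[(R)] $\E$ is recurrent if and only if there are $u_n\in D(\E)$ with $u_n\to1$ a.e.\
and $\E(u_n,u_n)\to0$.
\item[(S)] $\E$ is stochastically complete, meaning that its semigroup preserves the
constant $1$, if and only if there are $u_n\in D(\E)$ with $0\le u_n\le1$, $u_n\to1$ a.e.\
and $\E(u_n,v)\to0$ for every $v\in D(\E)\cap L^1$.
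\end{enumerate}
Recurrence implies stochastic completeness \cite[Section~1.6]{FOT}.

Lipschitz functions with compact support in $M$ belong to $H^1_0(M)$, and so to the form
domain of every Markovian extension. We fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals
$1$ on $[0,\frac12]$ and $0$ on $[\frac34,\infty)$.

\subsection{Markov uniqueness}

\begin{prop}\label{prop:unique}
If $|\alpha|\ge1$, then $\Delta_F$ is the only Markovian extension of $\Dc$.
\end{prop}

\begin{proof}
For $\alpha\ge1$ this follows from Theorem~\ref{thm:sa}. Let $\alpha\le-1$, so that
$\nu\le0$. Given a Markovian extension $A$ and $\varphi\in C^\infty_c(M)$, put
\[
  w=(1-A)^{-1}\varphi-(1-\Delta_F)^{-1}\varphi .
\]
Then $w\in L^2(M,d\omega)$ and $\Delta w=w$. Moreover, $w$ is bounded, by the Markov
property and the formula $(1-A)^{-1}=\int_0^\infty e^{-\tau}e^{\tau A}d\tau$. As in
Proposition~\ref{prop:fourier}, the real and imaginary parts of its Fourier coefficients
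give, on each half-line, bounded functions $u\in\Nk$. Since $\nu\le0$, the function
$f=e^{\nu t}u$ is bounded for $t\ge0$, so it vanishes by Lemma~\ref{lem:ode}(a). Thus
$w=0$. The two resolvents agree on a dense set, and $A=\Delta_F$.
\end{proof}

\subsection{Stochastic completeness and recurrence}

The cut-off functions below are the usual ones. For the link between explosion and the
failure of Green's formula, which underlies the second step, see \cite{GM}.

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
\emph{Recurrence.} With $t=-\log|x|$, the functions $u_n=(1-|t|/n)_+$ are Lipschitz, have
compact support in $M$ and tend to $1$. Their energies are
\[
  \E_{M_0}(u_n,u_n)=\frac{4\pi}{n^2}\int_0^ne^{(1+\alpha)t}\,dt,\qquad
  \E_{M_\infty}(u_n,u_n)=\frac{4\pi}{n^2}\int_{-n}^0e^{(1+\alpha)t}\,dt .
\]
The first is at most $4\pi/n$ if $\alpha\le-1$, and so is the second if $\alpha\ge-1$. By
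(R), $\Delta_F$ is recurrent at $0$ for $\alpha\le-1$, and every Markovian extension is
recurrent at $\infty$ for $\alpha\ge-1$. If $|\alpha|<1$, then $M_0$ has finite volume, so
$\chi(|x|/2)$ lies in the form domains of $\Delta_N$ and $\Delta_B$. This function equals
$1$ on $M_0$, so both extensions are recurrent at $0$.

\smallskip
\emph{Explosion of $\Delta_F$ at $0$ for $\alpha>-1$.} Let $v=\chi(|x|)\,|x|^{1+\alpha}$.
Near $x=0$, the measures $v\,d\omega$, $v^2d\omega$ and $(\partial_xv)^2d\omega$ have
densities $|x|$, $|x|^{2+\alpha}$ and $(1+\alpha)^2|x|^{\alpha}$. Hence
$v\in L^1\cap H^1(M)$. The Lipschitz functions $(v-\varepsilon)_+$ have compact support in
$M$ and converge to $v$ in $H^1(M)$ as $\varepsilon\downarrow0$, so $v\in H^1_0(M)$.

Since $|x|^{1+\alpha}$ is harmonic, $\Delta v\in C^\infty_c(M_0)$. The identity
$\E_{M_0}(u,v)=-\int_{M_0}u\,\Delta v\,d\omega$ holds for $u\in C^\infty_c(M)$, and by
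density for $u\in H^1_0(M)$. Suppose that $u_n\in H^1_0(M)$ satisfy $0\le u_n\le1$ and
$u_n\to1$ a.e.\ on $M_0$. By dominated convergence,
\[
  \E_{M_0}(u_n,v)\longrightarrow-\int_{M_0}\Delta v\,d\omega
  =-4\pi\Big[x^{-\alpha}\partial_xv\Big]_{x=0^+}^{x=1}=4\pi(1+\alpha)\ne0 .
\]
By (S), $\Delta_F$ is explosive at $0$. This proves (ii). It also shows that
$\Delta_F\ne\Delta_N$ for $|\alpha|<1$, which together with Proposition~\ref{prop:unique}
proves (i).

\smallskip
\emph{Stochastic completeness at $\infty$.} For $n\ge3$, let $u_n=\chi(|x|/n)$ on
$M_\infty$. Its gradient is supported in $\{n/2\le|x|\le n\}$, so $|\Delta u_n|\le Cn^{-2}$
with $C$ independent of $n$. For $v\in H^1(M_\infty)\cap L^1$,
\[
  |\E_{M_\infty}(u_n,v)|=\Big|\int_{M_\infty}v\,\Delta u_n\,d\omega\Big|
  \le Cn^{-2}\|v\|_{L^1}\longrightarrow0 ,
\]
and (S) applies.

\smallskip
\emph{No recurrence at $\infty$ for $\alpha<-1$.} Let $u\in H^1(M_\infty)$. For a.e.\
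$\theta$, the function $u(\cdot,\theta)$ is locally absolutely continuous and
square-integrable on $(1,\infty)$, so it tends to $0$ along some sequence going to
infinity. By the Cauchy--Schwarz inequality, for $x>1$,
\[
  u(x,\theta)^2\le\Big(\int_1^\infty y^{\alpha}\,dy\Big)
  \Big(\int_1^\infty\partial_xu(y,\theta)^2\,y^{-\alpha}\,dy\Big).
\]
Hence $\int_{(1,2)\times\T}u^2\,dx\,d\theta\le\E_{M_\infty}(u,u)/|1+\alpha|$. By Fatou's
lemma, there is no sequence as in (R). This completes the proof of (iii).
\end{proof}

\end{document}
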